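\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}

\title{Quantum Memory Beats Random Order on Worst-Case Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare quantum streaming algorithms that receive their input in adversarial order with classical ones that receive it in uniformly random order. We give a total Boolean function that can be computed in one pass with $O(\log n)$ qubits, on every input and in every order, and whose classical one-pass space complexity is $\Theta(\sqrt n)$ even in random order. This answers a question of Voronova~\cite{Vor26}. In the earlier separations of this kind, the quantum algorithm succeeds on average over a random input. Our function tests whether a table of $n$ bits, presented through XOR updates, has a given period. We also obtain an exponential separation for updates modulo any fixed prime.
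\end{abstract}

\section{Introduction}

Two resources are known to reduce the space of a streaming algorithm exponentially. One is quantum memory~\cite{LG06,GKKRW07,KPV24}. The other is a guarantee that the items arrive in random order. Lower bounds that establish a quantum advantage usually present the items in a carefully chosen order, with the data first and the question about the data last. It is therefore natural to ask whether the advantage survives when the classical algorithm is given a shuffled stream.

Voronova~\cite[Section 8]{Vor26} asks whether, \emph{for worst-case inputs}, quantum memory in adversarial order can be exponentially stronger than classical memory in random order. She notes that the separations of Bouland, Ding and Jain~\cite{BDJ26} use random inputs and average the quantum guarantee over them, and that the single-pass advantages based on Boolean Hidden Matching cannot give such a separation. We show that the answer is yes, even for a Boolean function with no promise on its input.

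\paragraph{Testing a period.}
Let $n=2^m$, and view a vector $x\in\F_2^n$ as a table $x:\F_2^m\to\F_2$. Our function asks whether a candidate solution to Simon's problem~\cite{Sim97} is correct.

\begin{definition}[Periodicity]\label{def:per}
The function $\Per:\F_2^n\times\F_2^m\to\{0,1\}$ is given by
$$
\Per(x,s)=1\quad\Longleftrightarrow\quad x(t+s)=x(t)\ \text{ for all } t\in\F_2^m .
$$
\end{definition}

In an \emph{XOR stream}, a vector $v\in\F_2^d$ starts at zero, and an item $(i,\delta)$ adds $\delta\in\F_2$ to its $i$-th coordinate. For $\Per$ we have $d=n+m$ and $v=(x,s)$. Our algorithms work on XOR streams of any length. Our lower bound holds already for the following special case, in which the length is fixed and all items are distinct.

\begin{definition}[Sum of shares]\label{def:lift}
For $f:\F_2^d\to\{0,1\}$ and $\lambda\ge1$, let $f^{\oplus\lambda}:(\F_2^d)^\lambda\to\{0,1\}$ be
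$$
f^{\oplus\lambda}(z_1,\ldots,z_\lambda)=f(z_1+\cdots+z_\lambda).
$$
A stream for the input $z$ consists of the $d\lambda$ items $(i,j,z_j(i))$, each appearing once.
\end{definition}

Dropping the index $j$ turns such a stream into an XOR stream. The following is our main result.

\begin{theorem}\label{thm:main}
Let $m\ge10$ be even, $n=2^m$ and $\lambda\ge4m\sqrt n$. The total function $\Per^{\oplus\lambda}$ has the following properties.
\begin{enumerate}
\item[(i)] A one-pass quantum algorithm with $3m$ qubits and $O(m)$ classical bits computes it on every input and in every order. It always accepts a $1$-input, and accepts a $0$-input with probability less than $1/4$.
\item[(ii)] Every one-pass classical algorithm that computes it with probability at least $2/3$ on each input, when the items arrive in uniformly random order, uses at least $\sqrt n/5$ bits.
\item[(iii)] A one-pass classical algorithm with $O(\sqrt n)$ bits has the guarantees in (i).
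\end{enumerate}
\end{theorem}

For $\lambda=4m\sqrt n$ the input has $N=\Theta(n^{3/2}\log n)$ bits, so the separation is $O(\log N)$ against $\Theta((N/\log N)^{1/3})$. The space in (i) includes all the random bits of the algorithm. The algorithm in (ii) may be non-uniform and may consult a random string of any length for free. The restriction to one pass is needed, since a classical algorithm can learn $s$ in a first pass and test it with a fingerprint in a second.

\paragraph{Random order and linear sketches.}
The lower bound follows from two statements. The first says that, for any function of sufficiently many shares, a classical algorithm in random order is no better than a linear sketch. We state it over any prime field $\F_p$, to which Definition~\ref{def:lift} extends unchanged.

\begin{definition}[Linear sketch, see \cite{KMSY18}]
A \emph{sketch of dimension $k$} on $\F_p^d$ is a random function $g:\F_p^d\to\{0,1\}$, each outcome of which depends on its input only through at most $k$ linear forms.
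\end{definition}

\begin{theorem}\label{thm:order}
Let $c\ge0$ be an integer, let $0<\eps<1$, and put $P=c+\lceil2\log_2(3/\eps)\rceil$. Suppose that
$$
\lambda\ge(P+1)\ln\big(d(P+1)/\eps\big).
$$
For every classical one-pass algorithm $\mathcal A$ with $c$ bits of space and inputs in $(\F_p^d)^\lambda$, there is a sketch $g$ of dimension $3(c+1)$ such that
$$
\big|\Pr[\mathcal A\text{ accepts }z]-\Pr[g(v)=1]\big|\le2\eps\qquad\text{for every } v\in\F_p^d.
$$
Here $z$ is uniform subject to $z_1+\cdots+z_\lambda=v$, and is presented in uniformly random order.
\end{theorem}

Conversely, a sketch can be maintained in any order. So over $\F_2$, for large $\lambda$ and constant error, the random-order space complexity of $f^{\oplus\lambda}$ equals the sketch complexity of $f$ up to constants.

The second statement bounds the power of sketches for $\Per$. Let $D$ be the following distribution. Choose $s\in\F_2^m\setminus\{0\}$ and $b\in\F_2$ uniformly, and then choose $x$ uniformly subject to $x(t+s)=x(t)+b$ for all $t$. Under $D$ we have $\Per(x,s)=1$ exactly when $b=0$.

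\begin{theorem}\label{thm:sketch}
Every sketch $g$ of dimension $k$ on $\F_2^{n+m}$ satisfies
$$
\Pr_{(x,s)\sim D,\ g}\big[g(x,s)=\Per(x,s)\big]\le\frac12+\frac{k(k+1)}{4(n-1)}.
$$
\end{theorem}

Section~\ref{sec:alg} contains the algorithms. Theorem~\ref{thm:order} is proved in Section~\ref{sec:order}. Theorem~\ref{thm:sketch} and Theorem~\ref{thm:main}(ii) are proved in Section~\ref{sec:sketch}.

\paragraph{Extension to other moduli.}
For a prime $p$ and $n=p^m$, define $\Per_p(x,s)$ as in Definition~\ref{def:per}, for tables $x:\F_p^m\to\F_p$ and shifts $s\in\F_p^m$. We prove the following in Section~\ref{sec:modp}.

\begin{theorem}\label{thm:modp}
Fix an odd prime $p$, and let $\lambda\ge C_p\,n^{1/p}\log n$ for a suitable constant $C_p$. Then $\Per_p^{\oplus\lambda}$ can be computed with bounded error in one pass, on every input and in every order, in quantum space $O(\log n)$. Classical one-pass algorithms need $\Omega(n^{1/p})$ bits even in random order.
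\end{theorem}

\paragraph{Techniques.}
The quantum algorithm stores, in the phases of $\log n$ qubits, the convolution $y$ of $x$ with a small-bias string. Convolution is linear, so the updates commute and their order is irrelevant. It commutes with shifts, so every period of $x$ is a period of $y$. Finally, if $x$ violates the period $s$ even once, then in expectation $y$ violates it at a constant fraction of the points. This last property is what removes the need for a promise.

For the lower bound we cut the shuffled stream into $c+O(1)$ segments. With high probability each segment contains a share of every coordinate, and then the segments behave as players who hold uniformly random shares of $v$. Once the memory states between segments are fixed, all shares but the last are independent and uniform on dense sets. By Chang's lemma their sum is nearly invariant under a subspace of codimension $O(c)$, which yields a sketch.

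It remains to rule out sketches. To be useful for the shift $s$, the span of the linear forms applied to $x$ must contain a vector $u_s$ whose support is a union of an odd number of pairs $\{t,t+s\}$. The span has $2^k$ elements, so counting them gives only $k\ge\log n$. Instead we consider the quadratic form $q_a(u)$ that counts, modulo $2$, the pairs $\{t,t+a\}$ inside the support of $u$. Whatever the choice of $u_s$, we have $q_a(u_s)=1$ if $a=s$ and $q_a(u_s)=0$ otherwise. A space of dimension $k$ carries only $O(k^2)$ independent quadratic forms, so the sketch is useful for only $O(k^2)$ shifts.

\paragraph{Previous work.}
Le Gall~\cite{LG06} gave the first exponential separation between quantum and classical online space, for a language whose input is read in a prescribed order. Gavinsky, Kempe, Kerenidis, Raz and de Wolf~\cite{GKKRW07} gave one for a promise version of the Hidden Matching problem of Bar-Yossef, Jayram and Kerenidis~\cite{BJK04}. Kallaugher, Parekh and Voronova~\cite{KPV24} gave one for approximating the maximum directed cut. In these results the order is chosen by the adversary. The work closest to ours is~\cite{BDJ26,Vor26}, discussed above.

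Our quantum algorithm combines known ingredients: the phase states of~\cite{BCWW01,BJK04,GKKRW07}, a test for invariance under a group element as in~\cite{Sim97,Wat00}, and the small-bias strings of~\cite{AGHP92}.

The passage from many players to a sketch (Lemma~\ref{lem:players}) is due to Hosseini, Lovett and Yaroslavtsev~\cite{HLY18}, who use $\Omega(d)$ players. We include their argument, with an application of Parseval's identity that reduces the number of players to $c+O(\log(1/\eps))$. Kannan, Mossel, Sanyal and Yaroslavtsev~\cite{KMSY18} related sketches to streams of uniformly random updates. There the final vector is itself random, and $\Per$ is then almost always zero. The dimension count in Theorem~\ref{thm:sketch} is an instance of the linear algebra method, as used for two-distance sets in~\cite{LRS77}.

\section{Algorithms for periodicity}\label{sec:alg}

\subsection{Model}

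\paragraph{Classical algorithms.}
A one-pass algorithm with $c$ bits of space has a state in $\{0,1\}^c$. The next state is a function of the current state, the current item, the position in the stream and a random string. The output is a function of the final state and the random string. The random string is chosen at the start, independently of the input and the order. In our lower bounds it does not count toward the space.

\paragraph{Quantum algorithms.}
A quantum algorithm keeps a register of qubits and a register of classical bits. On each item it applies an operation that depends on the item, and at the end it performs a measurement. In our upper bounds all random seeds are stored in the classical register and are counted.

\paragraph{Order.}
In adversarial order, the algorithm must succeed for every input and every ordering of its items. In random order, the input is fixed first and its items are then permuted uniformly. The success probability is taken over the permutation as well.

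\subsection{Proof of Theorem~\ref{thm:main}(i) and (iii)}

Both algorithms work on arbitrary XOR streams, and both maintain $s$ exactly in $m$ bits.

Let $K$ be the field with $2^{m+2}$ elements, and let $\Tr:K\to\F_2$ be the trace. Fix a bijection $\iota:\F_2^m\to\{0,\ldots,n-1\}$. Choose $\alpha,\beta\in K$ uniformly and independently, and define
\begin{equation}\label{eq:y}
r(t)=\Tr\big(\beta\alpha^{\iota(t)}\big),\qquad
y(h)=\sum_{t\in\F_2^m}r(h+t)\,x(t)\qquad(h\in\F_2^m).
\end{equation}

\begin{claim}\label{cl:bias}
Fix $x,s,h$. If $\Per(x,s)=1$ then $y(h)=y(h+s)$. Otherwise $\Pr_{\alpha,\beta}[y(h)=y(h+s)]\le5/8$.
\end{claim}

\begin{proof}
Let $\Delta(t)=x(t)+x(t+s)$. A change of variables gives
$$
y(h)+y(h+s)=\sum_t r(h+t)\Delta(t)=\Tr\big(\beta R(\alpha)\big),
\qquad\text{where } R(X)=\sum_t\Delta(t)X^{\iota(h+t)}.
$$
If $\Delta=0$ this vanishes. Otherwise $R$ is a nonzero polynomial of degree less than $n$, so $R(\alpha)\ne0$ with probability at least $3/4$. In that case $\Tr(\beta R(\alpha))$ is a uniform bit.
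\end{proof}

\paragraph{The quantum algorithm.}
We store $\alpha,\beta$ and maintain the $m$-qubit state
$$
\ket\psi=\frac1{\sqrt n}\sum_{h\in\F_2^m}(-1)^{y(h)}\ket h.
$$
Initially $x=0$ and $\ket\psi$ is the uniform superposition. When $\delta$ is added to $x(t)$, we apply the diagonal unitary $\ket h\mapsto(-1)^{\delta\,r(h+t)}\ket h$. For fixed $\alpha,\beta$, the final state depends only on the final table $x$.

At the end we measure the $\pm1$-valued observable $X^s:\ket h\mapsto\ket{h+s}$, and accept on outcome $+1$. Given $\alpha,\beta$, we accept with probability
$$
\frac{1+\langle\psi|X^s\ket\psi}{2}=\Pr_h\big[y(h)=y(h+s)\big].
$$
By Claim~\ref{cl:bias} this equals $1$ if $\Per(x,s)=1$, and its average over $\alpha,\beta$ is at most $5/8$ otherwise. We run three independent copies and accept if all of them accept. Since $(5/8)^3<1/4$, this proves (i).

\paragraph{The classical algorithm.}
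Let $T=(\F_2^{m/2}\times\{0\})\cup(\{0\}\times\F_2^{m/2})$. We store $\alpha,\beta$ and maintain $y(h)$ for all $h\in T$, which takes $O(\sqrt n)$ bits. For every $s$ there is a point $h$, depending only on $s$, with $h\in T$ and $h+s\in T$. We accept if $y(h)=y(h+s)$. By Claim~\ref{cl:bias}, three independent copies prove (iii). \qed

\section{From random order to linear sketches}\label{sec:order}

\subsection{Model}

Throughout this section $G=\F_p^d$ and $\omega=e^{2\pi i/p}$.

\paragraph{Protocols.}
There are $P+1$ players with shared randomness, and player $a$ holds $y_a\in G$. For $a=1,\ldots,P$ in turn, player $a$ sends $c$ bits to player $a+1$. The last player outputs a bit. We say that the players hold \emph{random shares of $v$} if $y_1,\ldots,y_P$ are independent and uniform, and $y_{P+1}=v-(y_1+\cdots+y_P)$.

\paragraph{Fourier analysis.}
For $\varphi:G\to\mathbb R$ let $\widehat\varphi(\gamma)=\E_{y\in G}\varphi(y)\omega^{-\ip\gamma y}$. Norms of functions on $G$ are taken with respect to the uniform probability measure. For a set $A\subseteq G$ of density $\mu>0$, let $\varphi_A=1_A/\mu$. Parseval's identity gives $\sum_\gamma|\widehat{\varphi_A}(\gamma)|^2=1/\mu$. We need the following form of Chang's lemma~\cite{Cha02}. The proof is that of Impagliazzo, Moore and Russell~\cite{IMR14}.

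\begin{lemma}\label{lem:chang}
If $A\subseteq G$ has density $\mu>0$ and $\gamma_1,\ldots,\gamma_k\in G$ are linearly independent, then
$$
\sum_{j=1}^k|\widehat{\varphi_A}(\gamma_j)|^2\le2\ln(1/\mu).
$$
\end{lemma}

\begin{proof}
Extend the vectors to a basis $\gamma_1,\ldots,\gamma_d$. Let $Y$ be uniform on $A$, let $Z_j=\ip{\gamma_j}Y$, and let $\kappa_j=\ln p-H(Z_j)\ge0$, with entropy measured in nats. Subadditivity gives $\sum_jH(Z_j)\ge H(Y)=\ln|A|$, that is, $\sum_j\kappa_j\le\ln(1/\mu)$. The number $|\widehat{\varphi_A}(\gamma_j)|=|\E\omega^{-Z_j}|$ is at most the $\ell_1$ distance between the law of $Z_j$ and the uniform law. By Pinsker's inequality, this distance is at most $\sqrt{2\kappa_j}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}

We first treat protocols, following~\cite{HLY18}.

\begin{lemma}\label{lem:players}
Let $P=c+\lceil2\log_2(3/\eps)\rceil$. For every protocol with $P+1$ players and messages of $c$ bits, there is a sketch $g$ of dimension $3(c+1)$ such that for every $v\in G$,
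$$
\big|\Pr[\text{the protocol accepts random shares of }v]-\Pr[g(v)=1]\big|\le\eps.
$$
\end{lemma}

\begin{proof}
A mixture of sketches is a sketch, so we may fix the shared randomness. Let $\pi\in\{0,1\}^{cP}$ be the sequence of messages. It is determined by $y_1,\ldots,y_P$, so its law does not depend on $v$. Call a value of $\pi$ \emph{typical} if its probability is at least $2^{-(c+1)P}$. The other values have total probability at most $2^{-P}$.

Fix a typical $\pi$. For $a\le P$, let $A_a$ be the set of inputs on which player $a$ sends her message in $\pi$ after receiving the previous message in $\pi$. Let $\mu_a$ be the density of $A_a$, and write $\varphi_a=\varphi_{A_a}$. The messages equal $\pi$ exactly when $y_a\in A_a$ for all $a\le P$. Therefore
\begin{equation}\label{eq:density}
\prod_{a=1}^P\mu_a\ge2^{-(c+1)P},
\end{equation}
and given $\pi$, the shares $y_1,\ldots,y_P$ are independent and uniform on $A_1,\ldots,A_P$. Let $Y$ be their sum under this conditioning. The output of the protocol is $h_\pi(v-Y)$ for a fixed function $h_\pi:G\to\{0,1\}$.

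Let $U$ be the span of
$$
\Gamma=\Big\{\gamma\in G:\ \sum_{a=1}^P|\widehat{\varphi_a}(\gamma)|^2\ge P/2\Big\}.
$$
Apply Lemma~\ref{lem:chang} to each $A_a$, with a basis of $U$ chosen from $\Gamma$, and sum over $a$. By~\eqref{eq:density},
$$
\frac P2\dim U\le2\sum_{a=1}^P\ln(1/\mu_a)\le2(c+1)P\ln2.
$$
Hence $\dim U\le(4\ln2)(c+1)\le3(c+1)$.

Let $w$ be uniform on $U^\perp$ and independent of $Y$. We show that $Y$ and $Y+w$ have nearly the same law. Let $\nu$ and $\nu'$ be their densities. Then $\widehat\nu=\prod_a\widehat{\varphi_a}$ and $\widehat{\nu'}=\widehat\nu\cdot1_U$. By~\eqref{eq:density}, some index $a_0$ has $\mu_{a_0}\ge2^{-(c+1)}$. For $\gamma\notin\Gamma$, the inequality of arithmetic and geometric means gives
$$
\prod_{a\ne a_0}|\widehat{\varphi_a}(\gamma)|^2\le\Big(\frac{P}{2(P-1)}\Big)^{P-1}\le e\,2^{1-P}.
$$
Using Parseval's identity twice,
$$
\|\nu-\nu'\|_1^2\le\|\nu-\nu'\|_2^2
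=\sum_{\gamma\notin U}\prod_{a=1}^P|\widehat{\varphi_a}(\gamma)|^2
\le e\,2^{1-P}\sum_\gamma|\widehat{\varphi_{a_0}}(\gamma)|^2
\le4e\,2^{c-P}.
$$
So the total variation distance between $Y$ and $Y+w$ is at most $\sqrt e\,2^{(c-P)/2}$.

We now define the sketch. Sample $\pi$. If it is not typical, let $g$ be identically zero. Otherwise sample $Y$ and $w$ as above, fix a representative $\rho(v)$ of each coset $v+U^\perp$, and set
$$
g(v)=h_\pi\big(\rho(v)-Y-w\big).
$$
Every outcome of $g$ depends only on the coset $v+U^\perp$, which is determined by $\dim U$ linear forms. Moreover, $\rho(v)-w$ has the same law as $v-w$, so $g(v)$ has the same law as $h_\pi(v-Y-w)$. The two acceptance probabilities therefore differ by at most
$$
2^{-P}+\sqrt e\,2^{(c-P)/2}\le3\cdot2^{(c-P)/2}\le\eps.\qedhere
$$
\end{proof}

We now turn the algorithm $\mathcal A$ into a protocol. The point that needs care is that the input built by the players must be independent of the order in which they present it.

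Give each position $(i,j)\in[d]\times[\lambda]$ an independent uniform label in $[P+1]$. List the positions by increasing label, and order those with equal labels uniformly at random. By symmetry, the result is a uniformly random ordering of all positions. Call the labelling \emph{full} if for every $i\in[d]$ and $a\in[P+1]$, some position $(i,j)$ has label $a$. By a union bound and the assumption on $\lambda$,
$$
\Pr[\text{the labelling is not full}]\le d(P+1)e^{-\lambda/(P+1)}\le\eps.
$$

The shared randomness of the players consists of the labelling, the order, the random string of $\mathcal A$, and an independent uniform element of $\F_p$ for each position. If the labelling is not full, the output is $0$. Otherwise player $a$ fills the positions with label $a$ with these elements. For each $i$, she then changes the entry in her first position of the form $(i,j)$, so that her entries in the positions of this form add up to $y_a(i)$. She runs $\mathcal A$ on her part of the stream and sends its state to the next player. The last player announces the output of $\mathcal A$.

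Fix a full labelling and an order, and suppose that the players hold random shares of $v$. Consider the linear map $(\F_p^d)^\lambda\to G^{P+1}$ that adds up the entries with the same coordinate $i$ and the same label. It is onto, so all its fibres have the same size. The tuple $(y_1,\ldots,y_{P+1})$ is uniform among the tuples with sum $v$, and the input $z$ built by the players is uniform in its fibre. Hence $z$ is uniform subject to $z_1+\cdots+z_\lambda=v$. This law does not depend on the labelling or on the order.

It follows that the acceptance probability of the protocol differs by at most $\eps$ from the quantity $\Pr[\mathcal A\text{ accepts }z]$ in the theorem. Lemma~\ref{lem:players} completes the proof. \qed

\section{The lower bound for periodicity}\label{sec:sketch}

\subsection{Proof of Theorem~\ref{thm:sketch}}

For $s\ne0$, let $V_s\le\F_2^n$ be the space of tables with period $s$. It is spanned by the indicators of the $n/2$ pairs $\{t,t+s\}$, and so $V_s^\perp=V_s$. We say that a subspace $U\le\F_2^n$ \emph{exposes} $s$ if it contains a vector $u\in V_s$ whose support consists of an odd number of these pairs.

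\begin{lemma}\label{lem:exposed}
A subspace $U\le\F_2^n$ of dimension at most $k$ exposes at most $k(k+1)/2$ nonzero shifts.
\end{lemma}

\begin{proof}
For $a\in\F_2^m\setminus\{0\}$, define $q_a:\F_2^n\to\F_2$ by
$$
q_a(u)=\sum_{\{t,\,t+a\}}u(t)\,u(t+a),
$$
where each of the $n/2$ unordered pairs is counted once. For each exposed $s$, fix a vector $u_s\in U$ that exposes it.

The value $q_s(u_s)$ is the parity of the number of pairs $\{t,t+s\}$ in the support of $u_s$, so $q_s(u_s)=1$. Now let $a\notin\{0,s\}$. Translation by $s$ is an involution on the pairs $\{t,t+a\}$. It has no fixed pair, because $t+s\notin\{t,t+a\}$. It preserves the summand $u_s(t)u_s(t+a)$, because $u_s$ has period $s$. So the summands cancel in twos, and $q_a(u_s)=0$.

Thus the restrictions $q_s|_U$, for exposed $s$, are linearly independent functions on $U$. Each is a polynomial of degree at most two in the coordinates of $U$, with no constant term. Over $\F_2$ such functions form a space of dimension at most $k+\binom k2=k(k+1)/2$.
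\end{proof}

\begin{claim}\label{cl:hidden}
Let $(x,s)\sim D$, and condition on a value of $s$ that $U$ does not expose. Then the tuple $(\ip ux)_{u\in U}$ is independent of $b$.
\end{claim}

\begin{proof}
Let $\ell:\F_2^m\to\F_2$ be a linear function with $\ell(s)=1$, viewed as a table. Then $x=x_0+b\ell$, where $x_0$ is uniform on $V_s$ and independent of $b$. By Fourier inversion, it suffices to show that $\E_{x_0}(-1)^{\ip u{x_0+b\ell}}$ does not depend on $b$ for any $u\in U$.

If $u\notin V_s^\perp$, this expectation is $0$. If $u\in V_s^\perp=V_s$, it is $(-1)^{b\ip u\ell}$. The table $\ell$ equals $1$ on exactly one point of each pair $\{t,t+s\}$. Hence $\ip u\ell$ is the parity of the number of these pairs in the support of $u$. This parity is $0$, since $s$ is not exposed.
\end{proof}

To prove Theorem~\ref{thm:sketch}, fix an outcome of $g$. It depends on at most $k$ linear forms $\ip{u_j}x+\ip{u'_j}s$. Let $U$ be the span of the vectors $u_j$. Then $g(x,s)$ is a function of $s$ and $(\ip ux)_{u\in U}$. If $s$ is not exposed, then by Claim~\ref{cl:hidden} the output is correct with probability exactly $1/2$. By Lemma~\ref{lem:exposed},
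$$
\Pr\big[g(x,s)=\Per(x,s)\big]\le\frac12+\frac12\Pr[s\text{ is exposed}]\le\frac12+\frac{k(k+1)}{4(n-1)}.
$$
Averaging over $g$ gives the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

Suppose that $\mathcal A$ computes $\Per^{\oplus\lambda}$ in random order with $c$ bits and success probability at least $2/3$. We may assume that $c\le\sqrt n$. Take $\eps=1/100$ and $d=n+m\le2n$ in Theorem~\ref{thm:order}. Since $\sqrt n\ge32$, we have $P+1=c+18\le2\sqrt n$, and
$$
(P+1)\ln\big(d(P+1)/\eps\big)\le2\sqrt n\,\ln\big(400\,n^{3/2}\big)\le4m\sqrt n\le\lambda.
$$
We obtain a sketch of dimension $k=3(c+1)$ that computes $\Per$ with probability at least $2/3-1/50$ on every input. By Theorem~\ref{thm:sketch},
$$
k(k+1)\ge4(n-1)\Big(\frac16-\frac1{50}\Big)\ge0.58\,n.
$$
Thus $3c+4=k+1\ge0.76\sqrt n$. As $4\le\sqrt n/8$, we conclude that $c\ge\sqrt n/5$. \qed

\begin{remark}
The proof needs only that $\mathcal A$ succeeds on average, over $(x,s)\sim D$ and uniformly random shares of $(x,s)$. So the separation holds even if the classical algorithm is given both a random order and a random input from a known distribution, while the quantum algorithm is given neither.
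\end{remark}

\section{Updates modulo an odd prime}\label{sec:modp}

We prove Theorem~\ref{thm:modp}. Theorem~\ref{thm:order} already covers every prime, so we need only adapt the algorithm and the bound for sketches.

\paragraph{The algorithm.}
Let $K$ be the field with $p^{m+2}$ elements, and define $r$ and $y$ by~\eqref{eq:y}, with $\F_p$ in place of $\F_2$. We maintain $s$ and the state $\ket\psi=n^{-1/2}\sum_h\omega^{y(h)}\ket h$ as before. At the end we measure the eigenvalue of the unitary $X^s:\ket h\mapsto\ket{h+s}$, and accept if it is $1$. If $x$ has period $s$ then so does $y$, and we always accept.

Suppose that $x$ does not have period $s$. For each $h$ we have $y(h)-y(h+s)=\Tr(\beta R_h(\alpha))$, where $R_h(X)=\sum_t(x(t)-x(t-s))X^{\iota(h+t)}$ is a nonzero polynomial of degree less than $n$. Therefore
$$
\E_{\alpha,\beta}\langle\psi|X^s\ket\psi=\E_h\Pr_\alpha[R_h(\alpha)=0]\le1/4.
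$$
The probability of the eigenvalue $1$ is at most $(1+\operatorname{Re}\langle\psi|X^s\ket\psi)/2$, as one sees by expanding $\ket\psi$ in eigenvectors of $X^s$. So we accept with probability at most $5/8$, and three copies reduce this below $1/4$.

\paragraph{Sketches.}
Choose $s\ne0$ and $b\in\{0,1\}$ uniformly. Let $\ell$ be a linear function with $\ell(s)=1$, and let $x=x_0+b\ell$, where $x_0$ is uniform on the space $V_s$ of tables with period $s$. Again $\Per_p(x,s)=1$ exactly when $b=0$. Say that $U\le\F_p^n$ exposes $s$ if some $u\in U\cap V_s^\perp$ has $\ip u\ell\ne0$. If $U$ does not expose $s$, then for every $u\in U$ the expectation $\E_{x_0}\omega^{\ip ux}$ equals $1$ when $u\in V_s^\perp$ and $0$ otherwise. So in this case $(\ip ux)_{u\in U}$ is independent of $b$.

The quadratic forms $q_a$ are replaced by forms of degree $p$. They arise from dividing a $p$-th power by $p$, as in the addition law for Witt vectors.

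\begin{lemma}\label{lem:exposedp}
A subspace $U\le\F_p^n$ of dimension at most $k$ exposes at most $(p-1)k^p$ nonzero shifts.
\end{lemma}

\begin{proof}
We work in the group ring $\Z[\F_p^m]$, with basis elements $[t]$ and product $[t][t']=[t+t']$. For $a\ne0$, let $Q_a$ be $1/p$ times the coefficient of $[a]$ in $(\sum_tX_t[t])^p$. The monomials $X_t^p$ contribute only to $[0]$, and all other multinomial coefficients are divisible by $p$. So $Q_a$ is a homogeneous polynomial of degree $p$ with integer coefficients. It defines a function $\F_p^n\to\F_p$, which can be evaluated on any integer lift of its argument.

Suppose that $u$ exposes $s$, and identify $u$ with $\sum_tu(t)[t]$. Since $u\in V_s^\perp$, it sums to zero on each line in direction $s$. Taking partial sums along these lines, we can write $u=([s]-[0])\,\theta$ for some $\theta\in\F_p[\F_p^m]$. Then
$$
\sigma:=\sum_t\theta(t)=\sum_t\theta(t)\big(\ell(t+s)-\ell(t)\big)=\ip u\ell\ne0.
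$$
Let $\tilde\theta$ be an integer lift of $\theta$, so that $([s]-[0])\tilde\theta$ is a lift of $u$. Since $p$ is odd and $[s]^p=[0]$,
$$
([s]-[0])^p=p\sum_{i=1}^{p-1}c_i[is],\qquad\text{where } c_i=\frac{(-1)^{p-i}}p\binom pi\not\equiv0\pmod p.
$$
Also $\tilde\theta^{\,p}\equiv\sigma[0]\pmod p$. Multiplying the two identities, we find that $Q_s(u)=c_1\sigma\ne0$, and that $Q_a(u)=0$ whenever $a$ is not a multiple of $s$.

Choose one exposed shift on each line through the origin that contains one. We have shown that the corresponding functions $Q_s|_U$ are linearly independent. They are homogeneous of degree $p$ in at most $k$ variables, so there are at most $k^p$ of them. Each line contains $p-1$ nonzero shifts.
\end{proof}

As in Section~\ref{sec:sketch}, a sketch of dimension $k$ is therefore correct with probability at most
$$
\frac12+\frac{(p-1)k^p}{2(n-1)}.
$$
Consider a random-order algorithm with $c\le n^{1/p}$ bits and success probability at least $2/3$. For a suitable $C_p$, Theorem~\ref{thm:order} applies with $\eps=1/100$, and gives a sketch of dimension $3(c+1)$ with success probability at least $2/3-1/50$. Hence $c=\Omega(n^{1/p})$, which proves Theorem~\ref{thm:modp}. \qed

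\begin{thebibliography}{GKKRW07}

\bibitem[AGHP92]{AGHP92}
N.~Alon, O.~Goldreich, J.~H{\aa}stad and R.~Peralta.
Simple constructions of almost $k$-wise independent random variables.
\emph{Random Structures \& Algorithms}, 3(3):289--304, 1992.

\bibitem[BCWW01]{BCWW01}
H.~Buhrman, R.~Cleve, J.~Watrous and R.~de~Wolf.
Quantum fingerprinting.
\emph{Physical Review Letters}, 87:167902, 2001.

\bibitem[BDJ26]{BDJ26}
Bouland, Ding and Jain, 2026.
Cited as described in~\cite[Section 8]{Vor26}.

\bibitem[BJK04]{BJK04}
Z.~Bar-Yossef, T.~S.~Jayram and I.~Kerenidis.
Exponential separation of quantum and classical one-way communication complexity.
In \emph{STOC}, 2004.

\bibitem[Cha02]{Cha02}
M.-C.~Chang.
A polynomial bound in Freiman's theorem.
\emph{Duke Mathematical Journal}, 113(3):399--419, 2002.

\bibitem[GKKRW07]{GKKRW07}
D.~Gavinsky, J.~Kempe, I.~Kerenidis, R.~Raz and R.~de~Wolf.
Exponential separations for one-way quantum communication complexity, with applications to cryptography.
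In \emph{STOC}, 2007.

\bibitem[HLY18]{HLY18}
K.~Hosseini, S.~Lovett and G.~Yaroslavtsev.
Optimality of linear sketching under modular updates.
arXiv preprint, 2018. Also in \emph{CCC}, 2019.

\bibitem[IMR14]{IMR14}
R.~Impagliazzo, C.~Moore and A.~Russell.
An entropic proof of Chang's inequality.
\emph{SIAM Journal on Discrete Mathematics}, 28(1):173--176, 2014.

\bibitem[KMSY18]{KMSY18}
S.~Kannan, E.~Mossel, S.~Sanyal and G.~Yaroslavtsev.
Linear sketching over $\F_2$.
In \emph{CCC}, 2018.

\bibitem[KPV24]{KPV24}
J.~Kallaugher, O.~Parekh and N.~Voronova.
Exponential quantum space advantage for approximating maximum directed cut in the streaming model.
In \emph{STOC}, 2024.

\bibitem[LG06]{LG06}
F.~Le~Gall.
Exponential separation of quantum and classical online space complexity.
In \emph{SPAA}, 2006.

\bibitem[LRS77]{LRS77}
D.~G.~Larman, C.~A.~Rogers and J.~J.~Seidel.
On two-distance sets in Euclidean space.
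\emph{Bulletin of the London Mathematical Society}, 9:261--267, 1977.

\bibitem[Sim97]{Sim97}
D.~R.~Simon.
On the power of quantum computation.
\emph{SIAM Journal on Computing}, 26(5):1474--1483, 1997.

\bibitem[Vor26]{Vor26}
N.~Voronova.
Four ways to stream: Exponential separations from random order and quantum memory.
arXiv:2610.06727, 2026.

\bibitem[Wat00]{Wat00}
J.~Watrous.
Succinct quantum proofs for properties of finite groups.
In \emph{FOCS}, 2000.

\end{thebibliography}

\end{document}
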